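# A short proof that locally planar graphs have boxicity at most five

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esperet proved that a graph embedded in the orientable surface of genus $g$ with edge-width at least $40(2^g-1)$ has boxicity at most 5. We give a simpler proof with the same constants. One induction shows that a plane graph has a representation by 3-dimensional boxes in which any chosen vertices not enclosed by a triangle stand on a common floor. Two such representations, placed floor to floor, give the theorem. No earlier result on box representations is assumed.

## 1. Introduction

Graphs are finite and simple. A *box* is a product of closed intervals. A family of boxes *represents* $G$ if $G$ is its intersection graph. The *boxicity* $\operatorname{box}(G)$ is the least $d$ such that boxes in $\mathbb R^d$ represent $G$. We allow unbounded intervals, since all boxes can be intersected with a large cube at the end.

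The *edge-width* of an embedded graph is the length of a shortest non-contractible cycle. We write $\mathbb S_g$ for the orientable surface of genus $g$.

Thomassen [6] proved that planar graphs have boxicity at most 3. Esperet and Joret [3], using a colouring theorem of Kawarabayashi and Mohar [4], showed that graphs of large edge-width on a fixed surface have boxicity at most 42. To my knowledge, the best bound for orientable surfaces is the following, and its only published proof is the original one.

**Theorem 1** (Esperet [2, Theorem 8]). *If $G$ is embedded in $\mathbb S_g$, $g\ge1$, with edge-width at least $40(2^g-1)$, then $\operatorname{box}(G)\le5$.*

### What is new

Call a vertex of a plane graph *exposed* if it does not lie strictly inside any triangle (3-cycle) of the graph. The new ingredient is a purely planar statement.

**Lemma 2** (floor lemma). *Let $P$ be a plane graph and let $X$ be any set of exposed vertices. Then $P$ is represented by boxes in the half-space $\{z\ge0\}\subset\mathbb R^3$ such that exactly the boxes of $X$ meet the floor $\{z=0\}$.*

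The case $X=\emptyset$ is Thomassen's planar theorem, and the case where $X$ lies on one face follows from [2, Corollary 12]. Here $X$ may be spread over any number of faces, as happens when a surface is cut open.

The proof in [2] splits the vertices into five classes and builds the five coordinates jointly. It uses:

- Thomassen's characterisation of graphs with strict 2-box representations;
- strict 3-box representations with "empty inner corners";
- an extension theorem for such representations [2, Theorem 6], which has to be extracted from the proof in [6].

The present proof needs none of these. Lemma 2 is proved by a single induction from the classical theorem on rectangular duals, whose proof is in the appendix. The passage from three dimensions to five is then one formula. The only results we quote are two topological facts, both also used in [2].

The simplification comes from letting boxes overlap slightly. For non-overlapping boxes, the corner that holds the inside of a triangle may be forced to either end of the third coordinate [2, Lemma 4], including the end facing the rest of the graph. With overlaps there is always a corner at the end away from the floor. The two halves of the graph can therefore be represented independently.

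Several ideas are borrowed. Recursing into corners is due to Thomassen [6]. Emptying the triangles, cutting along planarizing cycles, and sharing one coordinate between two pieces are due to Esperet [2]. Proposition 3 below is a variant of the separation lemma of [3, Lemma 3].

## 2. The theorem follows from the floor lemma

**Proposition 3.** *Let $G=G[V_1]\cup G[V_2]$ and $X=V_1\cap V_2$. If each $G[V_i]$ has a plane drawing in which all vertices of $X$ are exposed, then $\operatorname{box}(G)\le5$.*

*Proof.* Apply Lemma 2 to both graphs, and reflect the second representation in the floor. We obtain boxes $A_v\times I_v$ for $v\in V_1$ and $A'_v\times I'_v$ for $v\in V_2$. Here $A_v,A'_v$ are rectangles, $I_v\subseteq[0,\infty)$ and $I'_v\subseteq(-\infty,0]$. Each of these intervals contains $0$ exactly when $v\in X$. Assign to $v$ the 5-dimensional box

$$
\begin{cases}
A_v\times\mathbb R^2\times I_v & \text{if } v\in V_1\setminus X,\\
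A_v\times A'_v\times (I_v\cup I'_v) & \text{if } v\in X,\\
\mathbb R^2\times A'_v\times I'_v & \text{if } v\in V_2\setminus X.
\end{cases}
$$

Up to symmetry there are three kinds of pairs $u,v$.

- If $u\in V_1\setminus X$ and $v\in V_2\setminus X$, they are non-adjacent and their last intervals are disjoint.
- If $u\in V_1\setminus X$ and $v\in V_1$, their boxes meet exactly when $A_u\times I_u$ meets $A_v\times I_v$, that is, when $uv$ is an edge.
- If $u,v\in X$, all four intervals contain $0$. So each of the conditions $A_u\cap A_v\ne\emptyset$ and $A'_u\cap A'_v\ne\emptyset$ holds exactly when $uv$ is an edge. ∎

We use the following results of Thomassen [7]. For later versions of (T2), see [1, 9].

**(T1)** A graph embedded in $\mathbb S_g$ with edge-width at least $k$ is an induced subgraph of a triangulation of $\mathbb S_g$ with edge-width at least $k$.

**(T2)** A triangulation of $\mathbb S_g$ with edge-width at least $8(d+1)(2^g-1)$ has disjoint cycles $C_1,\dots,C_g$ such that cutting along them gives a sphere with $2g$ holes, whose $2g$ boundary cycles are pairwise at distance at least $d$ in the cut graph.

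*Proof of Theorem 1.* By (T1) we may assume that $G$ is a triangulation. Every triangle is contractible and so bounds a disc. As long as some such disc has vertices in its interior, delete them. This leaves an induced subgraph $H$ that triangulates $\mathbb S_g$ and in which every triangle bounds a face. The edge-width has not decreased, so (T2) applies to $H$ with $d=4$.

Let $U$ be the vertex set of the cycles $C_1,\dots,C_g$, and let $X$ be the set of vertices of $H-U$ with a neighbour in $U$. Put
$$W_1=V(H)\setminus U,\qquad W_2=U\cup X .$$
Let $K_i$ be the subcomplex of $H$ spanned by $W_i$, that is, the union of the vertices, edges and closed faces all of whose vertices are in $W_i$.

Both complexes embed in the plane. The complex $K_1$ avoids the cycles, so it lies in a sphere with holes. For $K_2$, consider in the cut surface the $2g$ subcomplexes spanned by a boundary cycle together with its neighbours. Since $d=4$, they are disjoint and no edge joins two of them. So $K_2$ consists of $g$ disjoint pieces, each made of two of these subcomplexes glued along some $C_j$. Draw $C_j$ as a circle, with one of the two inside it and the other outside.

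Extend $W_1,W_2$ to $V_1,V_2$ as follows. Put each deleted vertex in $V_1$ if the face of $H$ containing it has no vertex in $U$, and in $V_2$ otherwise. Then $G=G[V_1]\cup G[V_2]$ and $V_1\cap V_2=X$. Moreover $G[V_i]$ is drawn in $K_i$, and hence in the plane.

Every triangle of $G[V_i]$ lies in a single closed face of $K_i$, because it either is a triangle of $H$ or contains a deleted vertex. It therefore encloses no vertex of $H$. So the vertices of $X$ are exposed in both drawings, and Proposition 3 applies. ∎

## 3. Proof of the floor lemma

Three subsets of the plane *form a T* if, after a translation and a rotation by a multiple of $90^\circ$, they coincide near the origin with
$$\{y\le0\},\qquad\{x\le0,\ y\ge0\},\qquad\{x\ge0,\ y\ge0\}.$$
The next lemma is a form of the classical theorem on rectangular duals [5, 6, 8]. It is proved in the appendix.

**Lemma 4.** *Let $F$ be a plane graph in which every vertex is exposed, and let $ab$ be an edge on its outer face. Then $F$ is represented by the half-planes $R_a=\{x\le0\}$ and $R_b=\{y\le0\}$ and rectangles $R_v\subseteq[0,1]^2$ for $v\ne a,b$, such that every triangle not containing the edge $ab$ forms a T.*

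We prove the following statement by induction on $|V(P)|$. Lemma 2 follows from it by adding an isolated edge $ab$ in the outer face.

> $(*)$ Let $P$ be a plane graph, let $ab$ be an edge on its outer face, and let $X\subseteq V(P)\setminus\{a,b\}$ be a set of exposed vertices. Then $P$ is represented by the half-spaces $B_a=\{x\le0\}$ and $B_b=\{y\le0\}$ and bounded boxes $B_v\subseteq\{z\ge0\}$ for $v\ne a,b$, where $B_v$ meets the floor exactly when $v\in X$.

Let $F$ be the subgraph induced by the exposed vertices. It contains $a$, $b$ and $X$. The inside of each triangle of $F$ is a face of $F$, so $F$ contains no $K_4$.

Every vertex of $P$ not in $F$ lies inside a triangle of $F$. To see this, choose a triangle enclosing it whose inside is maximal. If a vertex of this triangle lay inside another triangle, the latter would have a strictly larger inside.

**Step 1: the exposed vertices.** Apply Lemma 4 to $F$. For the vertices $v\ne a,b$ of $F$, choose distinct small numbers $\varepsilon_v>0$. Let $R_v^+$ be obtained from $R_v$ by moving each side outwards by $\varepsilon_v$, and put

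$$
B_v=\begin{cases}R_v^+\times[0,\,2+\varepsilon_v]&\text{if } v\in X,\\ R_v^+\times[1,\,2+\varepsilon_v]&\text{if } v\notin X.\end{cases}
$$

If the $\varepsilon_v$ are small enough, these boxes together with $B_a$ and $B_b$ represent $F$.

**Step 2: every triangle of $F$ has a corner.** By a *corner* we mean a point $c$ near which the three boxes coincide with three half-spaces whose boundary planes pass through $c$ and are mutually perpendicular.

For a triangle $abw$, the rectangle $R_w$ meets both $R_a$ and $R_b$, so it contains $(0,0)$. Hence $(0,0,2+\varepsilon_w)$ is a corner.

Any other triangle $uvw$ forms a T. Take coordinates as in the definition of a T, with $R_u,R_v,R_w$ in the order listed there, and measure $z$ from height 2. Note that $v,w\notin\{a,b\}$. By symmetry assume $\varepsilon_v>\varepsilon_w$. In a neighbourhood of the origin that does not depend on the $\varepsilon$'s, the boxes are given by

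$$
\begin{aligned}
B_u&:\quad y\le\varepsilon_u,\quad z\le\varepsilon_u \qquad(\text{just } y\le 0 \text{ if } u\in\{a,b\}),\\
B_v&:\quad x\le\varepsilon_v,\quad y\ge-\varepsilon_v,\quad z\le\varepsilon_v,\\
B_w&:\quad x\ge-\varepsilon_w,\quad y\ge-\varepsilon_w,\quad z\le\varepsilon_w.
\end{aligned}
$$

Take

$$
c=\begin{cases}
(\varepsilon_v,\ 0,\ \varepsilon_w)&\text{if } u\in\{a,b\},\\
(\varepsilon_v,\ \varepsilon_u,\ \varepsilon_w)&\text{if } \varepsilon_u>\varepsilon_w,\\
(\varepsilon_v,\ -\varepsilon_w,\ \varepsilon_u)&\text{if } \varepsilon_u<\varepsilon_w.
\end{cases}
$$

In each case $c$ satisfies all the inequalities. Exactly one inequality of each box is tight, and the three tight ones involve different coordinates. So $c$ is a corner.

**Step 3: filling the triangles.** Fix one corner for each triangle of $F$. Since $F$ has no $K_4$, no corner lies in a fourth box. In particular, different triangles have different corners. Choose pairwise disjoint cubes centred at the corners, so small that each cube avoids the floor, meets only the three boxes of its triangle, and meets each of them in a half-cube.

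Let $uvw$ be a triangle of $F$, and let $Y$ be the set of vertices of $P$ inside it. The plane graph $P'=P[Y\cup\{u,v\}]$ has fewer vertices than $P$, and $uv$ is on its outer face. The neighbours of $w$ in $Y$ are exposed in $P'$, because $w$ lies outside every triangle of $P'$ and its edges cross none of them.

Apply $(*)$ to $P'$, the edge $uv$, and this set of neighbours. We get bounded boxes representing $P[Y]$. The box of a vertex meets $\{x\le0\}$, $\{y\le0\}$ or $\{z\le0\}$ exactly when the vertex is adjacent to $u$, $v$ or $w$, respectively. Permute and reflect the axes, shrink, and translate, so that these three half-spaces become those of $u,v,w$ at their corner and all the boxes of $Y$ lie in its cube.

The boxes of $Y$ now have the correct intersections with one another and with $B_u,B_v,B_w$. They meet no other box and avoid the floor. Doing this for every triangle of $F$ proves $(*)$. ∎

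## Appendix: rectangular duals

This material is classical [5, 6, 8]. It is included so that the paper depends on no result about boxes.

Call a plane graph *good* if its outer face is bounded by an induced 4-cycle $WNES$, all its inner faces are triangles, and every triangle bounds a face.

**Claim.** *A good graph $D$ is represented by the west, north, east and south sides of a square (for $W,N,E,S$) and rectangles tiling the square (for the inner vertices).*

*Proof.* We use induction on the number of inner vertices, rescaling tilings as needed.

Suppose first that some inner vertex $v$ is adjacent to two opposite outer vertices, say $N$ and $S$. The path $NvS$ splits $D$ into two parts bounded by 4-cycles. Each part either has a chord and no inner vertex, or is a smaller good graph. Represent $v$ by a column of full height, and put the tiling of each good part on the appropriate side of it.

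Now suppose there is no such vertex. Then the four inner vertices that form faces with the four outer edges are distinct. Let $p$ and $q$ be those for the edges $SW$ and $NE$. We find an induced path $Q$ that joins two opposite outer vertices through inner vertices and has inner vertices on both sides.

- If $pq$ is an edge, take $Q=WpqE$. It separates the other two of the four vertices.
- Otherwise there is no edge between $\{W,p\}$ and $\{q,E\}$. Walk from $N$ along the neighbours of $W$ until just before $p$, and then along the neighbours of $p$ other than $W$ to $S$. This walk avoids $W,p,q,E$. Take for $Q$ a shortest $N$–$S$ path avoiding these four vertices. It separates $p$ from $q$.

By symmetry assume that $Q$ joins $N$ to $S$. Form $D_1$ by replacing everything east of $Q$ with one new vertex adjacent to all of $Q$. Form $D_2$ by doing the same on the west. Both graphs are good because $Q$ is induced, and both are smaller than $D$.

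The tiles of the inner vertices of $Q$ line the east side of the tiling for $D_1$ and the west side of the tiling for $D_2$. They appear in the order of $Q$, again because $Q$ is induced. Apply an increasing change of the $y$-coordinate to one tiling so that the two subdivisions of the side agree. Put the tilings side by side, and merge the two tiles of each inner vertex of $Q$. The result represents $D$. ∎

*Proof of Lemma 4.* Add a path of length three from $b$ to $a$, through two new vertices, so that with $ab$ it forms a 4-cycle surrounding the rest of $F$. Add edges inside this cycle, keeping the graph simple and plane, until all inner faces are triangles. Subdivide each of these added inner edges once. In each inner face that is no longer a triangle, add a central vertex joined to the whole boundary.

The resulting graph $D$ contains $F$ as an induced subgraph, and its outer cycle is induced. A triangle through a central vertex bounds a face, since the cycle around that vertex is induced. Any other triangle is a triangle of $F$, and so also bounds a face. Thus $D$ is good. Apply the Claim to the unit square with $W=a$ and $S=b$.

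The three boxes of a triangle meet pairwise, so they share a point. No other tile or side contains this point, since $D$ has no $K_4$. Therefore three mutually adjacent tiles meet in the interior of the square, at angles $180^\circ,90^\circ,90^\circ$. Two tiles and a side meet at an interior point of that side, where both tiles have angle $90^\circ$. Replacing the sides $a,b$ by the half-planes $R_a,R_b$, and discarding the added vertices, gives the required representation. ∎
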